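# Short proofs of the model choice criteria for the robust prior in variable selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayarri, Berger, Forte and García-Donato (2012) formulated seven criteria for objective model selection priors and showed that their robust prior meets all of them in normal linear variable selection. We give a short, self-contained proof of this conclusion. Reading the Bayes factor as a density on a sphere reduces predictive matching, and the uniqueness of the prior scale matrix, to a comparison of two normal variables. Three elementary bounds then give model selection consistency without Laplace approximation. We also correct two auxiliary consistency statements of the original paper.

## 1. Introduction

### 1.1. Background

Bayes factors remain sensitive to the prior however large the sample, so a default prior for model selection needs justification. Building on Jeffreys (1961), Bayarri et al. (2012), henceforth BBFG, proposed to justify such priors by formal criteria. Their main conclusion is that one mixture of the $g$-priors of Zellner (1986), the *robust prior*, satisfies all the criteria and has closed form Bayes factors. Moreover, predictive matching determines its scale matrix up to a multiple. BBFG spread this conclusion over several statements, which we collect as Theorem 1.

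The original proof has two substantial parts. For the scale matrix, it computes the marginal likelihood under an arbitrary scale, diagonalizes two matrices simultaneously and evaluates the resulting integral at a special data vector. For model selection consistency, it refers to the proof of Theorem 3 of Liang et al. (2008), which rests on Laplace approximations. Related expansions appear in Maruyama and Strawderman (2010) and Li and Clyde (2018), while Mukhopadhyay (2015) obtains two-sided bounds for an inverse chi-square mixing law.

Here the scale matrix is characterized without evaluating any marginal likelihood under the alternative. If the scale is wrong, one coordinate of the residual vector exceeds another in absolute value with probability greater than $1/2$, and this rules out matching. For consistency, Bernoulli's inequality supplies the dimension penalty for every mixing distribution at once, so that no integral has to be approximated.

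Several ingredients are known, although we prove them all. Lemma 1 is a special case of Theorem 2.1 of Berger, Pericchi and Varshavsky (1998), which rests on the representation theorem in Wijsman (1990); see also King (1980), Hendriksen, de Heide and Grünwald (2021) and Lindon et al. (2022). Result 2 is their symmetry argument in the present setting. The argument for Result 7 is that of Theorem 2 of Liang et al. (2008). The division of the consistency proof into cases, and the limits of the sums of squares, follow Fernández, Ley and Steel (2001) and Liang et al. (2008).

Section 2 recalls the criteria, Section 3 gives the results, and Section 4 specializes them to the recommended hyperparameters. Most proofs are in the Appendix. Our Results, Propositions and Corollary carry the same numbers as in BBFG, and each is proved at full strength, with two exceptions. Their auxiliary Result 5 and Corollary 1 are false as printed (Appendix A.8). We prove corrected versions, which give their main consistency statement, Result 4, with no added hypothesis.

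### 1.2. Notation

With $p$ candidate covariates and $\sigma$ unknown, the models for $y\in\mathbb R^n$ are

$$
M_0:\ y\sim N_n(X_0\beta_0,\sigma^2I),\qquad M_i:\ y\sim N_n(X_0\beta_0+X_i\beta_i,\sigma^2I),\quad 1\le i<2^p. \tag{1}
$$

Here $X_0$ has $k_0\ge0$ columns, $X_i$ has $k_i\geq 1$ columns, and $[X_0,X_i]$ has full column rank unless stated otherwise. The marginal likelihood of $M_i$ is $m_i(y)$, and $B_{i0}=m_i(y)/m_0(y)$. The number $p$ and the positive prior model probabilities are fixed.

Put $\nu=n-k_0\ge1$. Let the columns of the $n\times\nu$ matrix $H$ be an orthonormal basis of the orthogonal complement of the columns of $X_0$, and define

$$
z=H^ty,\qquad W_i=H^tX_i,\qquad V_i=HW_i .
$$

Thus $V_i$ is the residual of $X_i$ on $X_0$, and $V_i^tV_i=W_i^tW_i$. Let $P_i$ be the orthogonal projection onto the column space of $W_i$, with $P_0=0$. Then

$$
\mathrm{SSE}_i=\|(I-P_i)z\|^2,\qquad Q_i=\mathrm{SSE}_i/\mathrm{SSE}_0 .
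$$

We exclude the null set $\{z=0\}$, on which all the marginal likelihoods below are infinite.

## 2. The criteria

We state the criteria of BBFG in the form they take for (1).

**Criterion 1 (Basic).** The prior of $\beta_i$ given $(\beta_0,\sigma)$ is proper, and is not made arbitrarily diffuse.

**Criterion 2 (Model selection consistency).** The posterior probability of the true model tends to 1 in probability as $n\to\infty$.

As in BBFG, this is studied under a separation condition. If $M_i$ is true, then

$$
n^{-1}\|(I-P_j)W_i\beta_i\|^2\to\Delta_j\in(0,\infty)\quad\text{for every $M_j$ that does not contain $M_i$.} \tag{2}
$$

**Criterion 3 (Information consistency).** For fixed $n$, $B_{i0}\to\infty$ whenever the maximized likelihood ratio $Q_i^{-n/2}$ tends to infinity.

**Criterion 4 (Intrinsic prior consistency).** The prior of $\beta_i$ given $(\beta_0,\sigma)$ has a proper limit as $n\to\infty$.

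The design condition used by BBFG for this criterion is

$$
n^{-1}V_i^tV_i\to\Xi_i,\qquad \Xi_i\text{ positive definite}. \tag{3}
$$

**Criterion 5 (Predictive matching).** Samples of minimal size do not discriminate between models.

*Exact* matching of $M_i$ and $M_j$ at a given sample size means that $m_i(y)=m_j(y)$ for all $y$ of that size. At size $k_0+k_i$, exact matching of $M_i$ with $M_0$ is called *null* matching. Exact matching with every $M_j$ having $k_j=k_i$ is called *dimensional* matching.

**Criterion 6 (Measurement invariance).** Bayes factors do not depend on the units of the response or the covariates.

**Criterion 7 (Group invariance).** After $\beta_i$ is integrated out, each model is still invariant under $y\mapsto cy+X_0d$, where $c>0$ and $d\in\mathbb R^{k_0}$. The corresponding action on the parameters is $(\beta_0,\sigma)\mapsto(c\beta_0+d,c\sigma)$.

## 3. The robust prior and its properties

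### 3.1. The prior and the main theorem

We consider priors of the form

$$
\pi_0(\beta_0,\sigma)=\sigma^{-1},\qquad \pi_i(\beta_0,\beta_i,\sigma)=\sigma^{-1-k_i}h_i(\beta_i/\sigma), \tag{4}
$$

where $h_i$ is a probability density. Of particular interest are the scale mixtures

$$
h_i(t)=E\,N_{k_i}(t\mid 0,gA_i), \tag{5}
$$

where $A_i$ is positive definite and the expectation is over a random variable $g>0$. The law of $g$ may depend on $i$ and $n$. When $A_i=(V_i^tV_i)^{-1}$, we call the prior a *mixture of $g$-priors*.

The *robust prior* is the mixture of $g$-priors with mixing density

$$
p_i^R(g)=a\tau_i^a(g+b)^{-a-1}1_{\{g>\tau_i-b\}},\qquad \tau_i=\rho_i(b+n), \tag{6}
$$

where $a>0$, $b>0$ and $\rho_i\ge b/(b+n)$. The last condition says that $\tau_i\ge b$. As in Strawderman (1971) and Berger (1980), it is convenient to write

$$
g=\tau_i/\lambda-b,\qquad \lambda\text{ having density }a\lambda^{a-1}\text{ on }(0,1). \tag{7}
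$$

This representation shows that the conditional prior of $\beta_i$ is proper.

**Theorem 1 (BBFG).** *The robust prior has the following properties.*

1. *Its conditional priors are proper, and it is group invariant and measurement invariant.*
2. *It is exact predictive matching at $n=k_0+1$, and null and dimensional matching at $n=k_0+k_i$. Null matching fails if $(V_i^tV_i)^{-1}$ is replaced by any positive definite matrix not proportional to it.*
3. *Suppose that $a$ and the $\rho_i$ do not depend on $n$, and that $b/n\to c\in[0,\infty)$. Then it is model selection consistent under (2), and intrinsic prior consistent under (3).*
4. *The Bayes factor $B_{i0}$ is information consistent if and only if $n\ge k_0+k_i+2a$.*
5. *Its Bayes factors have the closed form (10).*

The rest of this section proves the theorem. We first record that the prior has Student tails. Write $\Sigma_i=\sigma^2(V_i^tV_i)^{-1}$.

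**Proposition 1.** *Let $\kappa=(a\Gamma(a))^{1/a}\tau_i$. The ratio of $\pi_i^R(\beta_i\mid\beta_0,\sigma)$ to the centered Student density with $2a$ degrees of freedom and scale matrix $\kappa\Sigma_i/a$ tends to 1 as $\beta_i^t\Sigma_i^{-1}\beta_i\to\infty$.*

*Proof.* See Appendix A.1. ∎

### 3.2. The Bayes factor as a density on the sphere

Let $T\sim h_i$ and $\varepsilon\sim N_\nu(0,I)$ be independent, and put $Z_i=W_iT+\varepsilon$. This vector has density $\phi_i(x)=E\,N_\nu(x\mid W_iT,I)$. Let $\omega_\nu$ be the surface measure of the unit sphere in $\mathbb R^\nu$, with $\omega_1=2$.

**Lemma 1.** *Under (4), whatever the rank of $X_i$,*

$$
B_{i0}=\omega_\nu\int_0^\infty s^{\nu-1}\phi_i(su)\,ds,\qquad u=z/\|z\|. \tag{8}
$$

*That is, $B_{i0}$ is the density of the direction $Z_i/\|Z_i\|$ with respect to the uniform distribution on the sphere, evaluated at $u$. In particular, $B_{i0}\equiv1$ if $\phi_i$ is spherically symmetric.*

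*Proof.* See Appendix A.2. ∎

### 3.3. Implications of invariance and predictive matching

**Result 1.** *A proper conditional prior satisfies Criterion 7 if and only if it has the form $\pi_i(\beta_i\mid\beta_0,\sigma)=\sigma^{-k_i}h_i(\beta_i/\sigma)$.*

*Proof.* See Appendix A.3. ∎

**Result 2.** *If every $h_i$ in (4) is symmetric about zero, all the models are exact predictive matching at $n=k_0+1$.*

*Proof.* Here $\nu=1$ and $\phi_i$ is even, so $B_{i0}\equiv1$ by Lemma 1. ∎

No rank condition on $X_i$ is needed in Result 2. As in BBFG, it is applied to the robust prior by building $h_i$ from a design with at least $k_0+k_i$ rows, of which only $k_0+1$ have observed responses.

**Result 3.** *Let $n=k_0+k_i$, and let the prior be given by (4) and (5), with any mixing distribution. Null matching holds if and only if $A_i$ is a multiple of $(V_i^tV_i)^{-1}$. Consequently, mixtures of $g$-priors are also dimensional matching.*

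*Proof.* See Appendix A.4. ∎

The proof shows that, at any $n>k_0$, exact matching with $M_0$ holds precisely when $W_iA_iW_i^t$ is a multiple of the identity. Hence it is impossible for $n>k_0+k_i$. For $n<k_0+k_i$, compare the unit Bayes factors of Berger et al. (2016).

### 3.4. The form of the Bayes factor

**Proposition 2.** *For any mixture of $g$-priors,*

$$
B_{i0}=E\big[(1+g)^{(\nu-k_i)/2}(1+gQ_i)^{-\nu/2}\big]. \tag{9}
$$

*For the robust prior and $Q_i>0$, this equals*

$$
\frac{2a\,\tau_i^{-k_i/2}Q_i^{-\nu/2}}{2a+k_i}\,
F_1\!\left(a+\frac{k_i}2;\frac{k_i-\nu}2,\frac\nu2;a+1+\frac{k_i}2;\frac{b-1}{\tau_i},\frac{b-Q_i^{-1}}{\tau_i}\right), \tag{10}
$$

*where $F_1$ is Appell's hypergeometric function.*

*Proof.* See Appendix A.5. ∎

Formula (9) is standard; see Liang et al. (2008). Since rescaling the response or a covariate does not change $Q_i$, it gives measurement invariance. Parts 1, 2 and 5 of Theorem 1 are now established.

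### 3.5. Implications of the consistency criteria

**Result 4.** *Suppose that $a$ and the $\rho_i$ do not depend on $n$, and that $b/n\to c\in[0,\infty)$. Then the robust prior satisfies Criterion 2 under (2), Criterion 4 under (3), and Criterion 3 whenever $n\ge k_0+k_i+2a$.*

Under these hypotheses $\tau_i/n\to\rho_i(1+c)>0$, so the further condition $\tau_i\to\infty$ listed by BBFG is automatic. Result 4 and parts 3 and 4 of Theorem 1 follow from Corollary 1, Result 6 and Result 7 below.

#### Model selection consistency

**Result 5.** *Assume (2), and give each non-null model $M_l$ a mixture of $g$-priors. Suppose that, for each $l$ and some constant $K>1$, the mixing distribution satisfies*

$$
E(1+g)^{-k_l/2}\to0, \tag{11}
$$

$$
\sqrt n\,\Pr(n\le g\le Kn)\to\infty. \tag{12}
$$

*Then Criterion 2 holds.*

*Proof.* See Appendix A.6. ∎

**Corollary 1.** *Assume (2), and let $a$ be fixed. The robust prior is model selection consistent if, for every $l$,*

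$$
\tau_l\to\infty,\qquad \tau_l=O(n),\qquad \sqrt n\,(\tau_l/n)^a\to\infty .
$$

*All three conditions hold if $\tau_l/n$ has a positive finite limit. If $a\le1/2$, the third follows from the first.*

*Proof.* See Appendix A.7. ∎

BBFG state Result 5 with (11) alone, and Corollary 1 with $\tau_l\to\infty$ alone. The examples in Appendix A.8 show that some further condition is necessary in both.

#### Intrinsic prior consistency

**Result 6.** *Assume (3), that $a$ and $\rho_i$ do not depend on $n$, and that $b/n\to c\in[0,\infty)$. Then*

$$
\pi_i^R(\beta_i\mid\beta_0,\sigma)\to E\,N_{k_i}(\beta_i\mid0,g^*\sigma^2\Xi_i^{-1})
$$

*at every $\beta_i\ne0$ and in total variation. Here $g^*$ has density $a[\rho_i(1+c)]^a(g^*+c)^{-a-1}$ on $g^*>\rho_i(1+c)-c$.*

*Proof.* By (7), $g/n\to g^*=\rho_i(1+c)/\lambda-c$ for each $\lambda\in(0,1)$. This limit has the stated density, and it is positive because $\rho_i(1+c)\ge c$ and $\rho_i>0$.

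For fixed $\beta_i\neq0$, the quantity $N_{k_i}(\beta_i\mid0,(g/n)\sigma^2(V_i^tV_i/n)^{-1})$ is bounded uniformly in $\lambda$ and large $n$. This follows from (3), since $\sup_{s>0}s^{-k_i/2}e^{-q/(2s)}$ is a constant multiple of $q^{-k_i/2}$. Bounded convergence gives the pointwise limit, and Scheffé's lemma gives convergence in total variation. ∎

#### Information consistency

**Result 7.** *Under the robust prior, $B_{i0}$ is information consistent if and only if $n\ge k_0+k_i+2a$.*

*Proof.* The integrand in (9) increases as $Q_i$ decreases. By monotone convergence, $B_{i0}\to E(1+g)^{(\nu-k_i)/2}$ as $Q_i\to0$. Since $p_i^R(g)\sim a\tau_i^ag^{-a-1}$ as $g\to\infty$, this limit is infinite exactly when $(\nu-k_i)/2\ge a$. ∎

## 4. Summary for variable selection

BBFG recommend $a=1/2$, $b=1$ and $\rho_i=1/(k_0+k_i)$. These values satisfy the hypotheses of Theorem 1, and they give information consistency for every $n>k_0+k_i$. Since $b=1$, the first variable of $F_1$ in (10) vanishes, and

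$$
B_{i0}=\left[\frac{n+1}{k_0+k_i}\right]^{-k_i/2}\frac{Q_i^{-\nu/2}}{k_i+1}\;
{}_2F_1\!\left(\frac{k_i+1}2,\frac\nu2;\frac{k_i+3}2;\frac{(1-Q_i^{-1})(k_0+k_i)}{n+1}\right).
$$

The special form (6) plays no role in invariance or predictive matching, which hold for every mixture of $g$-priors. It enters the proof of model selection consistency only through (11) and (12).

## Appendix

The model index is dropped whenever only one model is involved.

### A.1. Proof of Proposition 1

The Student density in question is the mixture of $N_k(0,g\Sigma)$ over the inverse gamma density

$$
\kappa^a\Gamma(a)^{-1}g^{-a-1}e^{-\kappa/g}=a\tau^ag^{-a-1}e^{-\kappa/g}.
$$

Let $f$ be either this density or $p^R$. In both cases $g^{a+1}f(g)$ is at most $a\tau^a$, and tends to $a\tau^a$ as $g\to\infty$. With $q=\beta^t\Sigma^{-1}\beta$, the substitution $g=qs$ gives

$$
\int_0^\infty N_k(\beta\mid0,g\Sigma)f(g)\,dg
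=\frac{q^{-a-k/2}}{|2\pi\Sigma|^{1/2}}\int_0^\infty s^{-a-1-k/2}e^{-1/(2s)}\big[(qs)^{a+1}f(qs)\big]\,ds .
$$

By dominated convergence, the last integral has the same finite positive limit for both choices of $f$ as $q\to\infty$. ∎

### A.2. Proof of Lemma 1

Let $\tilde\beta_0$ be the least squares coefficient of $y-X_i\beta_i$ on $X_0$. Then

$$
\|y-X_0\beta_0-X_i\beta_i\|^2=\|z-W_i\beta_i\|^2+\|X_0(\beta_0-\tilde\beta_0)\|^2 .
$$

Integrating the likelihood over $\beta_0$ therefore leaves $D\,N_\nu(z\mid W_i\beta_i,\sigma^2I)$, where $D=|X_0^tX_0|^{-1/2}$ (and $D=1$ if $k_0=0$). Averaging over $\beta_i=\sigma T$ leaves $D\sigma^{-\nu}\phi_i(z/\sigma)$. The substitution $s=\|z\|/\sigma$ now gives

$$
m_i(y)=D\int_0^\infty\sigma^{-\nu-1}\phi_i(z/\sigma)\,d\sigma=D\|z\|^{-\nu}\int_0^\infty s^{\nu-1}\phi_i(su)\,ds .
$$

By polar coordinates, the last integral is the density of $Z_i/\|Z_i\|$ with respect to surface measure. If $\phi_i$ is spherically symmetric, this density is constant and so equals $1/\omega_\nu$. The same computation applies to $M_0$, with $\phi_0$ the standard normal density. Dividing $m_i$ by $m_0$ gives (8). ∎

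### A.3. Proof of Result 1

The joint action of the group on $y$ and $(\beta_0,\sigma)$ leaves $e=(y-X_0\beta_0)/\sigma$ unchanged, and it carries any parameter value to any other. Invariance is therefore equivalent to the law of $e$ being free of $(\beta_0,\sigma)$.

Now $e=X_iT+\eta$, where $T=\beta_i/\sigma$ and $\eta\sim N_n(0,I)$ are independent. The characteristic function of $e$ at $s$ is $e^{-\|s\|^2/2}$ times that of $T$ at $X_i^ts$. Since $X_i^t$ maps onto $\mathbb R^{k_i}$, the laws of $e$ and $T$ determine each other. Thus invariance holds if and only if the law of $\beta_i/\sigma$ is free of $(\beta_0,\sigma)$. ∎

### A.4. Proof of Result 3

Put $C=WAW^t$. Given $g$, we have $Z\sim N_\nu(0,I+gC)$. If $C$ is a multiple of $I$, then $\phi$ is spherically symmetric, and $B_{i0}\equiv1$ by Lemma 1.

Otherwise, $C$ has orthonormal eigenvectors $e_1,e_2$ with eigenvalues $d_1>d_2$. Given $g$, the variables $e_1^tZ$ and $e_2^tZ$ are independent centered normals with variances $1+gd_1>1+gd_2$. Hence, conditionally on each $g$ and therefore unconditionally,

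$$
\Pr\big(|e_1^tZ|>|e_2^tZ|\big)>\tfrac12 .
$$

This event depends only on the direction of $Z$, and it has probability $1/2$ when the direction is uniform. By Lemma 1, $B_{i0}$ is not identically 1.

Finally, $W$ is square and invertible when $n=k_0+k$. Thus $C=dI$ if and only if $A=d(W^tW)^{-1}=d(V^tV)^{-1}$. Two models of equal dimension that both match $M_0$ also match each other. ∎

### A.5. Proof of Proposition 2

Given $g$, we have $Z\sim N_\nu(0,S)$ with $S=I+gP$. Its density at $su$ is $|S|^{-1/2}\phi_0(s\sqrt q\,u)$, where $q=u^tS^{-1}u$. Rescaling $s$ in (8) shows that the conditional Bayes factor is $|S|^{-1/2}q^{-\nu/2}$, the angular central Gaussian density [see Tyler (1987)]. Here

$$
|S|=(1+g)^k,\qquad q=Q+\frac{1-Q}{1+g}=\frac{1+gQ}{1+g},
$$

and averaging over $g$ gives (9).

For the robust prior, put $x=(b-1)/\tau$ and $w=(b-Q^{-1})/\tau$. Both are less than 1. By (7),

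$$
1+g=(\tau/\lambda)(1-x\lambda),\qquad 1+gQ=Q(\tau/\lambda)(1-w\lambda).
$$

Thus (9) becomes

$$
B_{i0}=a\tau^{-k/2}Q^{-\nu/2}\int_0^1\lambda^{a+k/2-1}(1-x\lambda)^{(\nu-k)/2}(1-w\lambda)^{-\nu/2}\,d\lambda .
$$

This is (10), by the integral representation

$$
F_1(\alpha;\gamma,\gamma';\alpha+1;x,w)=\alpha\int_0^1\lambda^{\alpha-1}(1-x\lambda)^{-\gamma}(1-w\lambda)^{-\gamma'}d\lambda ,
$$

valid for $\alpha>0$ and $x,w<1$ [Olver et al. (2010), Section 16.15]. ∎

### A.6. Proof of Result 5

Take $n$ large enough that $\nu>p$, so that $0<Q_l<1$ almost surely for each non-null model. With $t=1/(1+g)$ and $r_l=Q_l^{-1}-1$, formula (9) reads

$$
B_{l0}=Q_l^{-\nu/2}\psi_l,\qquad \psi_l=E\big[t^{k_l/2}(1+r_lt)^{-\nu/2}\big]. \tag{13}
$$

For $M_0$ we set $\psi_0=1$. Write $w_l=\Pr(n\le g\le Kn)$. For $l\neq0$ we have the three bounds

$$
\psi_l\le E\,t^{k_l/2}\le1,\qquad
\psi_l\le\Big(\frac{k_l}{\nu r_l}\Big)^{k_l/2},\qquad
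\psi_l\ge w_l\,(1+Kn)^{-k_l/2}e^{-r_l/2}. \tag{14}
$$

The first is immediate. The second follows from Bernoulli's inequality, which gives $(1+r_lt)^{\nu/k_l}\ge\nu r_lt/k_l$. For the third, restrict the expectation to $n\le g\le Kn$. There $t\ge1/(1+Kn)$ and $\nu t\le1$, so that $(1+r_lt)^{-\nu/2}\ge e^{-\nu r_lt/2}\ge e^{-r_l/2}$.

Let $M_i$ be true, so that $z=\mu+\sigma\varepsilon$, with $\mu=W_i\beta_i$ (and $\mu=0$ if $i=0$). Set $\Delta_l=0$ when $M_l$ contains $M_i$. In the expansion

$$
\mathrm{SSE}_l=\|(I-P_l)\mu\|^2+2\sigma\mu^t(I-P_l)\varepsilon+\sigma^2\|(I-P_l)\varepsilon\|^2,
$$

the middle term has mean zero and, by (2), variance $O(n)$. The last term is $\sigma^2$ times a chi-square variable with $n-O(1)$ degrees of freedom. Hence

$$
\mathrm{SSE}_l/n\to\sigma^2+\Delta_l\quad\text{in probability}. \tag{15}
$$

There are finitely many models, so it suffices to show, for each $j\ne i$, that

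$$
B_{j0}/B_{i0}=R_j\,\psi_j/\psi_i\to0\ \text{ in probability},\qquad R_j=(\mathrm{SSE}_i/\mathrm{SSE}_j)^{\nu/2}.
$$

If $M_j$ contains $M_i$, then $\mathrm{SSE}_i-\mathrm{SSE}_j$ is $\sigma^2$ times a chi-square variable with a fixed number of degrees of freedom. In that case

$$
R_j\le\exp\{\nu(\mathrm{SSE}_i-\mathrm{SSE}_j)/(2\,\mathrm{SSE}_j)\}=O_P(1).
$$

If $i\ne0$, then (15) gives $r_i\to\Delta_0/\sigma^2\in(0,\infty)$ in probability. The third bound in (14) and condition (12) then give

$$
1/\psi_i=o_P\big(n^{(k_i+1)/2}\big). \tag{16}
$$

*Case 1: $i=0$.* Here $R_j=O_P(1)$ and $\psi_i=1$. Also $\psi_j\to0$, by the first bound in (14) and condition (11).

*Case 2: $i\ne0$ and $M_j$ contains $M_i$.* Again $R_j=O_P(1)$. Since $r_j\ge r_i$ and $k_j\ge k_i+1$, the second bound in (14) gives $\psi_j=O_P(n^{-(k_i+1)/2})$. By (16), $\psi_j/\psi_i\to0$ in probability.

*Case 3: $M_j$ does not contain $M_i$.* Then $i\neq0$ and $\Delta_j>0$. By (15), there is a $\delta>0$ such that $R_j\le e^{-\delta n}$ with probability tending to 1. Since $\psi_j\le1$, (16) completes the proof. ∎

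### A.7. Proof of Corollary 1

By (7) and $b\le\tau$, we have $g\ge\tau(1/\lambda-1)\to\infty$ for every $\lambda\in(0,1)$. Bounded convergence gives (11).

Choose $L\ge1$ with $\tau\le Ln$. On the event $2Ln\le\tau/\lambda\le4Ln$ we have $n\le g\le4Ln$, because $0<b\le Ln$. This event has probability $(2^{-a}-4^{-a})(\tau/(Ln))^a$, which gives (12) with $K=4L$. ∎

### A.8. Necessity of a condition beyond (11)

Both examples use the robust prior with $b=1$ and any design satisfying (2). In both, every $\tau_l$ tends to infinity, so (11) holds. They therefore meet the printed hypotheses of Result 5 and Corollary 1 of BBFG. Neither contradicts Result 4, since $\rho_1$ depends on $n$.

**Example 1.** Let $p=1$, let $M_1$ be true, and take $\rho_1=e^{n^2}$. Then $1+g\ge e^{n^2}$, so (13) and (14) give $B_{10}\le Q_1^{-\nu/2}e^{-n^2/2}$. By (15), $Q_1$ has a positive limit, and hence $B_{10}\to0$ in probability. This is the phenomenon described by Bartlett (1957).

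**Example 2.** Failure is also possible with all $\rho_l\le1$. Let $p=2$ and $a=1$. Let the true model $M_1$ have one covariate, and let $M_2$ have both. Take $\tau_1=n^{1/4}$, and $\rho_l=1$ for the other models.

Under the prior of $M_1$, the variable $t$ is uniform on $(0,1/\tau_1)$. Therefore

$$
\psi_1\le\tau_1\int_0^\infty t^{1/2}(1+r_1t)^{-\nu/2}dt=\tau_1r_1^{-3/2}\,\mathrm{Beta}\Big(\frac32,\frac{\nu-3}2\Big)=O_P(n^{-5/4}).
$$

By Appendix A.7, $w_2$ is bounded away from zero, and by (15), $r_2=O_P(1)$. The third bound in (14) then gives $1/\psi_2=O_P(n)$. Since $Q_2\le Q_1$, we obtain $B_{10}/B_{20}\le\psi_1/\psi_2=O_P(n^{-1/4})$. The posterior probability of the true model thus tends to zero.
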